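\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Words Dominated by $AB$]{Words in Two Positive Definite Letters That Are Dominated by $AB$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Hiai and Okubo asked when the trace of a product of powers of two
positive definite matrices is bounded by the trace of the product in which
like letters are collected. This question is settled for all words, as is the
corresponding question for unitarily invariant norms. Every word that fails
does so by an unbounded factor, on one explicit family of real 3-by-3 matrices.
The best H\"older-type substitute for the inequality is also found for each
word. A related configuration shows that Duchi's noncommutative
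arithmetic-geometric mean inequality fails at every length greater than three.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{word} we mean a product
$$
W=X_1^{e_1}X_2^{e_2}\cdots X_L^{e_L},\qquad L\geq 2,
$$
in which the letters $X_i$ are alternately $A$ and $B$ and the $e_i$ are
positive real numbers. The factor $X_i^{e_i}$ is the $i$th \textit{block}.
Positive definite matrices, real or complex, will be substituted for the
letters. We always scale so that the exponents of each letter sum to 1. For an
ordinary word with $m$ $A$'s and $n$ $B$'s, this amounts to regarding $A^m$ and
$B^n$ as the letters. Thus $W=AB$ when $A$ and $B$ commute, and one may ask
whether collecting like letters can only make a word larger. Below,
$\|\cdot\|$ is the operator norm.

\textit{Question} 1. For which words is $|\Tr W|\leq\Tr AB$ for all positive
definite $A$ and $B$?

\textit{Question} 2. For which words is $\|W\|\leq\|AB\|$ for all positive
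definite $A$ and $B$? What about other unitarily invariant norms?

\textit{Question} 3. When these inequalities fail, what is the best power of
$\Tr AB$, or of $\|AB\|$, that still controls $W$?

Question 1 is due to Ando, Hiai and Okubo \cite{AHO}, who gave a sufficient
condition on the exponents and showed that no condition is needed for 2-by-2
matrices. Plevnik \cite{P} found a counterexample to the unrestricted
inequality. Carlen and Lieb \cite{CL} returned to the question in their work on
the Golden--Thompson inequality. They reproved the inequality for
$A^sB^tA^{1-s}B^{1-t}$ when $s,t\geq 1/2$ and $s+t\leq 3/2$, and they gave
further counterexamples in part of the remaining range. Question 2 was studied
by Drury \cite{Dr}, who gave a sufficient condition and showed that
$\|A^2BAB^2\|$ can exceed $\|A^3B^3\|$. Alaifari, Cheng, Pierce and
Steinerberger \cite{ACPS} proved that every ordinary word satisfies the norm
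inequality for 2-by-2 matrices. To our knowledge, neither question has been
answered in general, and the exact range in Question 1 has been unknown even
for four blocks. We answer all three questions for words of every length.

The idea comes from Hillar and Johnson \cite{HJ}, who were concerned with the
sign of a trace rather than its size. (Their conjecture about signs has since
been proved by Garbe and Wei \cite{GW}.) They obtained a negative trace from
3-by-3 letters whose scales are widely separated and run in opposite
directions. In such a pair, one cyclic product of off-diagonal entries can
outweigh the rest of the trace. Their two matrices have eigenvalues of about
$4.5\cdot10^4,\ 1.6,\ 8\cdot10^{-5}$ and $3.7\cdot10^4,\ 1.2,\ 2\cdot10^{-5}$,
yet the trace of their product is 6. The leading eigenvectors are therefore
almost orthogonal, and a word may do better by passing from one to the other
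through the two middle eigenvectors. We turn this into a family of test pairs.
The order of magnitude of any word on that family is the capacity of a minimum
cut in a small network, and a maximum flow in the same network gives a matching
upper bound in every dimension.

We need some terminology. \textit{Joint} $j$ lies between blocks $j$ and $j+1$.
A word may be read in two ways.
\begin{itemize}
\item \textit{Open}. The joints are $1,\ldots,L-1$. This reading is used for
norms.
\item \textit{Closed}. There is also a joint $L$, between block $L$ and block
1. This reading is used for traces and eigenvalues. After a cyclic permutation,
merging two blocks if necessary, we assume here that $X_1=A$ and $X_L=B$.
\end{itemize}
Fix a reading and a number $\kappa>0$. For a set $Z$ of blocks, let $u(Z)$ be
the number of joints that touch no block of $Z$, and put
$$
\operatorname{cost}(Z)=\sum_{i\in Z}e_i+\kappa\,u(Z).
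$$
The \textit{index} $\gamma$ of $W$ is the least cost of a set of blocks. The
set of all $A$ blocks has cost 1, so $0<\gamma\leq1$.

\begin{lem}\label{flow}
The index is the largest value of $\sum_j s_j$, summed over the joints, subject
to
$$
0\leq s_j\leq\kappa\quad\mbox{and}\quad s_{i-1}+s_i\leq e_i\quad(1\leq i\leq L).
$$
Here $s_0=s_L=0$ in the open reading and $s_0=s_L$ in the closed reading.
\end{lem}

\begin{proof}
Form a network on the blocks together with a source and a sink. Join the source
to each $A$ block $i$, and each $B$ block $i$ to the sink, by an arc of
capacity $e_i$. For each joint, add an arc of capacity $\kappa$ from its $A$
block to its $B$ block. Flows correspond exactly to the admissible $(s_j)$, and
the value of a flow is $\sum_js_j$.

Given a cut, let $Z$ consist of the $A$ blocks on the sink side and the $B$
blocks on the source side. Every $Z$ arises from exactly one cut, and the
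capacity of that cut is $\operatorname{cost}(Z)$. The max-flow min-cut theorem
\cite{FF} finishes the proof.
\end{proof}

Words of index 1 can be recognized from a picture. Let $h_0=0$, and let
$h_i=h_{i-1}+e_i$ if $X_i=A$ and $h_i=h_{i-1}-e_i$ if $X_i=B$, so that $h_L=0$.
For a joint $j$, we call $h_j$ a \textit{peak} if $X_j=A$ and a \textit{valley}
if $X_j=B$.

\begin{lem}\label{band}
In the closed reading, $\gamma=1$ if and only if there is a number $c$ such
that all peaks lie in $[c,c+\kappa]$ and all valleys lie in $[c-\kappa,c]$. In
the open reading, the same is true with $c=0$.
\end{lem}

\begin{proof}
Each joint touches one block of each letter. Hence $\sum_js_j=1$ in Lemma
\ref{flow} exactly when $s_{i-1}+s_i=e_i$ for every $i$. Put $g_j=s_j$ at a
peak and $g_j=-s_j$ at a valley, with $g_0=g_L=0$ in the open reading and
$g_0=g_L$ in the closed one. The equations become
$g_i-g_{i-1}=h_i-h_{i-1}$, that is, $g_j=h_j-c$ for a constant $c$. In the open
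reading $c$ must be 0, and in the closed reading it is arbitrary. The
constraints $0\leq s_j\leq\kappa$ are then the stated ones.
\end{proof}

A flow tells us how to factor a word. We use Cordes's inequality
\cite[Theorem IX.2.1]{B}: if $A$ and $B$ are positive definite and
$0\leq r\leq1$, then $\|A^rB^r\|\leq\|AB\|^r$.

\begin{lem}\label{upper}
Let $A$ and $B$ be positive definite. The number
$$
\|A^\kappa B^\kappa\|^{\gamma/\kappa}\,\bigl(\|A\|\,\|B\|\bigr)^{1-\gamma}
$$
is an upper bound for $\|W\|$ in the open reading, and for the spectral radius
of $W$ in the closed reading.
\end{lem}

\begin{proof}
Take optimal $s_j$ in Lemma \ref{flow}, and let $r_i=e_i-s_{i-1}-s_i\geq0$. The
$r_i$ belonging to each letter sum to $1-\gamma$. In the open reading,
$$
W=X_1^{r_1}\,(X_1^{s_1}X_2^{s_1})\,X_2^{r_2}\,(X_2^{s_2}X_3^{s_2})\cdots
X_L^{r_L}.
$$
In the closed reading, $W$ is similar to the product on the right followed by
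$(X_L^{s_L}X_1^{s_L})$. Since $s_j\leq\kappa$, Cordes's inequality for
$A^\kappa$ and $B^\kappa$ gives
$$
\|A^{s_j}B^{s_j}\|=\|B^{s_j}A^{s_j}\|\leq\|A^\kappa B^\kappa\|^{s_j/\kappa}.
$$
Now multiply the norms of the factors.
\end{proof}

We turn to the test matrices. Let $0<\varepsilon<1$ and
$\delta=\pm\varepsilon^\kappa$, and consider the unit vectors
$$
a_1=\begin{bmatrix}1\\0\\0\end{bmatrix},\quad
a_2=\begin{bmatrix}0\\1\\0\end{bmatrix},\quad
b_1=\frac{1}{\sqrt{2+\delta^2}}\begin{bmatrix}\delta\\1\\1\end{bmatrix},\quad
b_2=\frac{1}{\sqrt{2+(1+\delta)^2}}\begin{bmatrix}1\\1\\-1-\delta\end{bmatrix}.
$$
Then $a_1\perp a_2$ and $b_1\perp b_2$. Each of the four numbers
\begin{equation}\label{inner}
\langle a_1,b_1\rangle/\delta,\quad\langle a_1,b_2\rangle,\quad
\langle a_2,b_1\rangle,\quad\langle a_2,b_2\rangle
\end{equation}
lies in $[6^{-1/2},1]$. So the direct step from $a_1$ to $b_1$ is costly, while
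the steps of the detour $a_1,b_2,a_2,b_1$ are not. Put
$$
A_\varepsilon=a_1a_1^T+\varepsilon\,a_2a_2^T,\qquad
B_\varepsilon=b_1b_1^T+\varepsilon\,b_2b_2^T.
$$
These matrices are only semidefinite, but this does no harm. The quantities to
be compared are continuous, so a strict inequality survives the addition of a
small multiple of $I$ to each letter. Likewise, bordering with zeros turns a
3-by-3 example into one of any larger size.

\begin{lem}\label{lower}
Let $\delta=\varepsilon^\kappa$ and $W_\varepsilon=W(A_\varepsilon,B_\varepsilon)$.
Then $\|W_\varepsilon\|\geq6^{-L/2}\varepsilon^\gamma$ in the open reading, and
$\Tr W_\varepsilon\geq6^{-L/2}\varepsilon^\gamma$ in the closed reading.
Moreover, for either sign of $\delta$,
$$
\|A_\varepsilon B_\varepsilon\|\leq4\varepsilon\ \mbox{ if }\kappa=1,\qquad
0<\Tr A_\varepsilon B_\varepsilon\leq4\varepsilon\ \mbox{ if }\kappa=1/2.
$$
\end{lem}

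\begin{proof}
For $e>0$ we have $A_\varepsilon^e=a_1a_1^T+\varepsilon^ea_2a_2^T$, and
similarly for $B_\varepsilon$. Expand each block in this way, and let $Z$
record the blocks in which the second term is chosen. Let $v_i$ be the vector
chosen in block $i$, and let
$$
T(Z)=\varepsilon^{\sum_{i\in Z}e_i}\prod_j\langle v_j,v_{j+1}\rangle,
$$
where the product runs over the joints and $v_{L+1}=v_1$. The inner product
$\langle a_1,b_1\rangle$ occurs exactly $u(Z)$ times. By (\ref{inner}),
\begin{equation}\label{term}
6^{-L/2}\varepsilon^{\operatorname{cost}(Z)}\leq
(\operatorname{sgn}\delta)^{u(Z)}\,T(Z)\leq\varepsilon^{\operatorname{cost}(Z)}.
\end{equation}
In particular, every $T(Z)$ is positive when $\delta>0$.

In the closed reading, $\Tr W_\varepsilon=\sum_ZT(Z)$, and we keep one term of
least cost. In the open reading, $W_\varepsilon=\sum_ZT(Z)\,v_1v_L^T$. Choose
$Z_0$ of least cost, with first and last vectors $x$ and $y$. The two vectors
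belonging to a letter are orthonormal, so $x^TW_\varepsilon y$ is the sum of
$T(Z)$ over the sets $Z$ that agree with $Z_0$ in blocks 1 and $L$. Hence
$\|W_\varepsilon\|\geq x^TW_\varepsilon y\geq T(Z_0)$.

Finally, the same expansion gives
$\|A_\varepsilon B_\varepsilon\|\leq|\delta|+2\varepsilon+\varepsilon^2$ and
$0<\Tr A_\varepsilon B_\varepsilon\leq\delta^2+2\varepsilon+\varepsilon^2$.
\end{proof}

Let $\tau=\tau(W)$ be the index in the closed reading with $\kappa=1/2$, and
let $\theta=\theta(W)$ be the index in the open reading with $\kappa=1$. These
two numbers answer Question 3.

\begin{thm}\label{sharp}
For every word $W$ and all positive definite $A$ and $B$ of any size,
\begin{align}
|\Tr W|&\leq(\Tr AB)^{\tau}\,(\Tr A\cdot\Tr B)^{1-\tau},\label{tr}\\
\|W\|&\leq\|AB\|^{\theta}\,(\|A\|\,\|B\|)^{1-\theta}.\label{nm}
\end{align}
Neither $\tau$ nor $\theta$ can be replaced by a larger number. This remains so
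if the right side is multiplied by a constant and only real $3$-by-$3$ matrices
are admitted.
\end{thm}

\begin{proof}
Inequality (\ref{nm}) is Lemma \ref{upper}. For (\ref{tr}), order eigenvalues
by decreasing modulus, and apply Lemma \ref{upper} with $\kappa=1/2$ to the
$k$th compound matrices of $A$ and $B$. Compounds preserve products, positive
definiteness and real powers. Also, the squared singular values of
$A^{1/2}B^{1/2}$ are the eigenvalues of $AB$. Thus, for every $k$,
$$
\prod_{i\leq k}|\lambda_i(W)|\leq\prod_{i\leq k}
\lambda_i(AB)^\tau\bigl(\lambda_i(A)\lambda_i(B)\bigr)^{1-\tau}.
$$
Such inequalities between the partial products of two decreasing positive
sequences imply the same inequalities between their partial sums
\cite[Chapter II]{B}. Together with H\"older's inequality, this yields
$$
|\Tr W|\leq\sum_i|\lambda_i(W)|\leq
(\Tr AB)^\tau\Bigl(\sum_i\lambda_i(A)\lambda_i(B)\Bigr)^{1-\tau},
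$$
and (\ref{tr}) follows.

Now take the test pair with $\kappa=1/2$ and $\delta>0$. Both letters have
trace between 1 and 2. If $\tau$ is replaced by $\tau'>\tau$, then Lemma
\ref{lower} shows that the right side of (\ref{tr}) is
$O(\varepsilon^{\tau'})$, while the left side is at least
$6^{-L/2}\varepsilon^\tau$. Letting $\varepsilon\to0$ defeats any constant. The
test pair with $\kappa=1$, whose letters have norm 1, does the same for
(\ref{nm}).
\end{proof}

We can now answer Questions 1 and 2.

\begin{thm}\label{trace}
For $W=A^{p_1}B^{q_1}\cdots A^{p_K}B^{q_K}$, in the closed reading, the
following are equivalent:
\begin{itemize}
\item[(a)] $|\Tr W|\leq\Tr AB$ for all positive definite $A$ and $B$ of every
size;
\item[(b)] for some constant $C$, $\Tr W\leq C\Tr AB$ for all real $3$-by-$3$
positive definite $A$ and $B$;
\item[(c)] no valley is higher than a peak, any two peaks differ by at most
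$1/2$, and any two valleys differ by at most $1/2$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b). By Lemma \ref{lower}, (b) forces $\tau=1$, and by
(\ref{tr}), $\tau=1$ gives (a).

It remains to compare $\tau=1$ with (c). Let $P_-$ and $P_+$ be the lowest and
highest peaks, and $V_-$ and $V_+$ the lowest and highest valleys. The number
$c$ of Lemma \ref{band} exists exactly when
$$
\max\{V_+,\,P_+-\tfrac12\}\leq\min\{P_-,\,V_-+\tfrac12\}.
$$
Three of these four inequalities make up (c). The fourth, $P_+-V_-\leq1$,
always holds, because the total ascent around the closed word is 1.
\end{proof}

\begin{thm}\label{norm}
For a word $W$, in the open reading, the following are equivalent:
\begin{itemize}
\item[(a)] $|||W|||\leq|||AB|||$ for every unitarily invariant norm and all
positive definite $A$ and $B$ of every size;
\item[(b)] for some norm and some constant $C$, $|||W|||\leq C\,|||AB|||$ for
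all real $3$-by-$3$ positive definite $A$ and $B$;
\item[(c)] every peak is nonnegative and every valley is nonpositive.
\end{itemize}
\end{thm}

\begin{proof}
Since $|h_j|\leq1$ always, Lemma \ref{band} shows that (c) is equivalent to
$\theta=1$. Suppose that $\theta=1$, and apply (\ref{nm}) to compound matrices.
For every $k$, the product of the $k$ largest singular values of $W$ is then at
most the corresponding product for $AB$. As before, the same holds for sums,
and the Fan dominance theorem \cite[Theorem IV.2.2]{B} gives (a). Clearly (a)
implies (b). All norms on 3-by-3 matrices are equivalent, so (b) and Lemma
\ref{lower} force $\theta=1$.
\end{proof}

By the 2-by-2 results of \cite{AHO} and \cite{ACPS}, the size 3 in these
theorems cannot be lowered. The two conditions are also independent of one
another, as Table \ref{tab} shows. For instance, $A^4B^4AB$ never exceeds
$A^5B^5$ in norm, but it can do so in trace by any factor.

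\begin{table}[ht]
\footnotesize
\caption{Sharp exponents of some ordinary words. An inequality against
$A^mB^n$ holds exactly when its exponent is 1.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Word\rule{0pt}{9pt}&$\tau$ (trace)&$\theta$ (norm)\\
\hline
$A^2B^2AB$\rule{0pt}{9pt}&$1$&$1$\\
\hline
$A^2BAB^2$\rule{0pt}{9pt}&$1$&$2/3$\\
\hline
$A^3BAB^3$\rule{0pt}{9pt}&$1$&$1/2$\\
\hline
$A^4BAB^3$\rule{0pt}{9pt}&$19/20$&$9/20$\\
\hline
$A^4B^4AB$\rule{0pt}{9pt}&$9/10$&$1$\\
\hline
$AB^3ABA^2B$\rule{0pt}{9pt}&$9/10$&$9/10$\\
\hline
\end{tabular}
\end{center}
\end{table}

We record three consequences. The first shows that the bound $3/2$ in
\cite{AHO,CL} is exact.

\begin{cor}\label{four}
Let $0<s,t<1$ and $W=A^sB^tA^{1-s}B^{1-t}$. Then
$$
\tau(W)=\min\{1,\ \tfrac32-|s-t|,\ \tfrac32-|s+t-1|\}.
$$
Hence $|\Tr W|\leq\Tr AB$ always holds if and only if $|s-t|\leq1/2$ and
$1/2\leq s+t\leq3/2$. For all other $(s,t)$, the ratio $\Tr W/\Tr AB$ is
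unbounded both above and below on real $3$-by-$3$ positive definite pairs.
\end{cor}

\begin{proof}
A set with at most one block misses at least two joints, so it costs at least
1. A set containing two opposite blocks also costs at least 1, and an opposite
pair costs exactly 1. The four adjacent pairs each miss one joint, and their
costs are $\frac32\pm(s-t)$ and $\frac32\pm(s+t-1)$. This gives $\tau$.

Suppose that $\tau<1$. Lemma \ref{lower} shows that the ratio is unbounded
above. Since $|s-t|+|s+t-1|<1$, exactly one set $Z$ has cost $\tau$, and it has
$u(Z)=1$. Take $\delta=-\varepsilon^{1/2}$. By (\ref{term}), $T(Z)$ is negative
and of order $\varepsilon^\tau$, and all other terms are $O(\varepsilon)$. The
ratio therefore tends to $-\infty$.
\end{proof}

At $s=t=0.76$, the ratio on the test pair grows only like
$\varepsilon^{-1/50}$. This suggests why the boundary is hard to locate
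numerically.

The second consequence concerns an inequality proposed by Hayajneh and Kittaneh
\cite{HK} in connection with a question of Bourin. Bhatia \cite{B2} proved it
in the Frobenius norm $\|\cdot\|_2$ for $1/4\leq t\leq3/4$.

\begin{cor}
Let $0<t<1$. The inequality
$$
\|A^tB^{1-t}+B^tA^{1-t}\|_2\leq\|A^tB^{1-t}+A^{1-t}B^t\|_2
$$
holds for all positive definite $A$ and $B$ if and only if $1/4\leq t\leq3/4$.
\end{cor}

\begin{proof}
The square of the right side minus the square of the left side is
$2\Tr AB-2\operatorname{Re}\Tr(A^tB^tA^{1-t}B^{1-t})$. Apply Corollary
\ref{four} with $s=t$.
\end{proof}

The third consequence is that, although counterexamples are hard to find, almost
every word has them.

\begin{cor}
Of the $\binom{2n}{n}$ ordinary words with $n$ of each letter, exactly
$2\cdot3^{n-1}$ always satisfy $\|W\|\leq\|A^nB^n\|$. Among all ordinary words
of length $\ell$, the proportion that always satisfy the norm inequality, or
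always satisfy the trace inequality, tends to $0$ exponentially in $\ell$.
\end{cor}

\begin{proof}
Cut a word with $n$ of each letter after every prefix that contains equally
many $A$'s and $B$'s. Condition (c) of Theorem \ref{norm} says that each piece
is $A^rB^r$ or $B^rA^r$ for some $r$. The number of such words is
$\sum_k\binom{n-1}{k-1}2^k=2\cdot3^{n-1}$.

Next, suppose that a word with $m$ $A$'s and $n$ $B$'s has $2m<3n$ and contains
the factor $ABA^3BA$. The valley after the second $B$ of this factor exceeds
the peak before its first $B$ by $3/m-2/n>0$. Both inequalities then fail. The
proportion of words with $2m\geq3n$ is exponentially small, and the proportion
avoiding the factor is at most $(1-2^{-7})^{\lfloor\ell/7\rfloor}$.
\end{proof}

We close with an averaged rearrangement problem, in which a chain of vectors
like $a_1,b_2,a_2,b_1$ is again decisive. In a commentary on a conjecture of
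Recht and R\'e \cite{RR}, Duchi \cite{Du} proposed that
\begin{equation}\label{duchi}
\frac{(N-k)!}{N!}\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}
\|M_{j_1}\cdots M_{j_k}\|\ \leq\ \frac1{N^k}\sum_{j_1,\ldots,j_k}
\|M_{j_1}\cdots M_{j_k}\|
\end{equation}
for positive semidefinite $M_1,\ldots,M_N$ and $k\leq N$. Israel, Krahmer and
Ward \cite{IKW} proved this for $k\leq3$. De Sa \cite{DS} refuted it with a
longer product, using a direct sum over all relabellings of the letters. As far
as we know, the lengths 4 and 5 have remained undecided.

\begin{thm}\label{avg}
For every $k\geq4$ and all sufficiently large $N$, there are real positive
definite matrices that violate {\rm(\ref{duchi})}.
\end{thm}

\begin{proof}
By continuity, semidefinite matrices suffice. Choose unit vectors
$v_1,\ldots,v_k$ with
$$
\langle v_1,v_2\rangle=\langle v_{k-1},v_k\rangle=4/5,\qquad
\langle v_i,v_{i+1}\rangle=1/10\quad(2\leq i\leq k-2),
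$$
and with all other pairs orthogonal. They exist because this Gram matrix is
strictly diagonally dominant. Let $P_i=v_iv_i^T$ for $i\leq k$ and $P_i=0$ for
$k<i\leq N$, and put $M_j=\bigoplus_{\pi\in S_N}P_{\pi(j)}$.

Consider walks $i_1,\ldots,i_k$ on the path $1,2,\ldots,k$, with pauses
allowed. Give such a walk the weight
$\prod_r\langle v_{i_r},v_{i_{r+1}}\rangle$. The norm of a direct sum is the
largest norm of a summand. Therefore $\|M_{j_1}\cdots M_{j_k}\|$ is the largest
weight of a walk whose entries coincide in the same positions as
$j_1,\ldots,j_k$, and it is 0 if there is no such walk. In particular it is at
most 1. For distinct indices it equals $T=(4/5)^2\,10^{-(k-3)}$, so the left
side of (\ref{duchi}) is $T$.

There are $\binom k2$ patterns with exactly one coincidence. A walk with such a
pattern visits $k-1$ vertices, so it misses vertex 1 or vertex $k$. The edges
it uses, each counted once, have product $5T/4$. It has one step to spare, and
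there are two possibilities.
\begin{itemize}
\item The spare step is a pause. This accounts for $k-1$ patterns, each of
weight $5T/4$.
\item The walk turns back after its first step or before its last step. This
accounts for two patterns, each of weight at most $T$.
\end{itemize}
The remaining patterns with one coincidence contribute 0. Each pattern with one
coincidence has probability $1/N+O(N^{-2})$, and the patterns with more have
total probability $O(N^{-2})$. Hence the right side of (\ref{duchi}) is at most
$$
T+\frac TN\left(\frac{5(k-1)}4+2-\binom k2\right)+O(N^{-2}).
$$
The expression in parentheses is $-1/4$ at $k=4$ and decreases thereafter.
\end{proof}

Thus (\ref{duchi}) holds for all $N$ and all positive semidefinite matrices
precisely when $k\leq3$.

\section{Acknowledgment}
The use of 3-by-3 letters with extreme and opposed scales is taken from
\cite{HJ}; ill-conditioned examples for particular words also appear in
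\cite{Dr,CL}. Splitting blocks in order to prove an upper bound goes back to
\cite{AHO} and \cite{Dr}, and the sufficiency of the conditions in Theorems
\ref{trace} and \ref{norm} is in substance due to those authors. The direct sum
in Theorem \ref{avg} is De Sa's. What is claimed as new is the necessity of the
two conditions for every word, the single family that detects all failures, the
sharp exponents of Theorem \ref{sharp}, and the exact threshold for
(\ref{duchi}).

\begin{thebibliography}{99}

\bibitem{ACPS} R. Alaifari, X. Cheng, L. B. Pierce and S. Steinerberger,
\textit{On matrix rearrangement inequalities}, Proc. Amer. Math. Soc. 148
(2020), 1835--1848.

\bibitem{AHO} T. Ando, F. Hiai and K. Okubo, \textit{Trace inequalities for
multiple products of two matrices}, Math. Inequal. Appl. 3 (2000), 307--318.

\bibitem{B} R. Bhatia, \textit{Matrix Analysis}, Springer, New York, 1997.

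\bibitem{B2} R. Bhatia, \textit{Trace inequalities for products of positive
definite matrices}, J. Math. Phys. 55 (2014), 013509.

\bibitem{CL} E. A. Carlen and E. H. Lieb, \textit{A trace inequality of Ando,
Hiai, and Okubo and a monotonicity property of the Golden--Thompson
inequality}, J. Math. Phys. 63 (2022), 062203.

\bibitem{DS} C. De Sa, \textit{Random reshuffling is not always better},
Advances in Neural Information Processing Systems 33, 2020.

\bibitem{Dr} S. W. Drury, \textit{Operator norms of words formed from
positive-definite matrices}, Electron. J. Linear Algebra 18 (2009), 13--20.

\bibitem{Du} J. C. Duchi, \textit{Commentary on ``Toward a noncommutative
arithmetic-geometric mean inequality: conjectures, case-studies, and
consequences''}, Proc. 25th Conference on Learning Theory, 2012.

\bibitem{FF} L. R. Ford and D. R. Fulkerson, \textit{Maximal flow through a
network}, Canad. J. Math. 8 (1956), 399--404.

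\bibitem{GW} F. Garbe and F. Wei, \textit{A characterization for spectral and
trace positivity of matrix words}, arXiv:2605.02314, 2026.

\bibitem{HK} S. Hayajneh and F. Kittaneh, \textit{Lieb--Thirring trace
inequalities and a question of Bourin}, J. Math. Phys. 54 (2013), 033504.

\bibitem{HJ} C. J. Hillar and C. R. Johnson, \textit{Eigenvalues of words in
two positive definite letters}, SIAM J. Matrix Anal. Appl. 23 (2002), 916--928.

\bibitem{IKW} A. Israel, F. Krahmer and R. Ward, \textit{An
arithmetic-geometric mean inequality for products of three matrices}, Linear
Algebra Appl. 488 (2016), 1--12.

\bibitem{P} L. Plevnik, \textit{On a matrix trace inequality due to Ando, Hiai
and Okubo}, Indian J. Pure Appl. Math. 47 (2016), 491--500.

\bibitem{RR} B. Recht and C. R\'e, \textit{Toward a noncommutative
arithmetic-geometric mean inequality: conjectures, case-studies, and
consequences}, Proc. 25th Conference on Learning Theory, 2012.

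\end{thebibliography}

\end{document}
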